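\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\h}{\mathsf{h}}
\newcommand{\mi}{\mathsf{i}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Layered Opportunistic Interference Alignment and the User Scaling Trade-off of MIMO Interfering Multiple-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time-invariant $K$-cell uplink with $M$ antennas per base station and $N$ users per cell, each with $L$ antennas. Opportunistic interference alignment (OIA) is known to achieve $KS$ degrees of freedom (DoF), $S\le M$, if $N$ grows faster than $\mathrm{SNR}^{(K-1)S-L+1}$. We propose a layered OIA that lowers this exponent whenever it is positive. Like the original scheme, it uses local channel knowledge at the users, no coordination, and no dimension extension. We also prove converses that allow arbitrary constellations and scheduling metrics. For two cells they determine the whole trade-off: the optimal exponent is $\big(M(2S-M)-L^2\big)^+/(M+L)$. For many cells and any $S<M$, the layered OIA attains the exponent $KS-M\ln K+O(\ln\ln K)$. This is optimal, including the term $M\ln K$, among beamforming schemes with a bounded number of beams, and it is within $O(\ln^2K)$ of optimal among all OIA schemes.
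\end{abstract}

\section{Introduction}

Interference alignment (IA) \cite{CJ} makes several interfering signals occupy the same part of a receiver's signal space. In the interfering multiple-access channel (IMAC), it can approach the interference-free degrees of freedom (DoF) as the number of users grows \cite{ST,real}. The general constructions need a dimension extension, or require a user to know the channels of other users.

Opportunistic IA (OIA) avoids both requirements by scheduling users whose channels happen to be nearly aligned. Its cost is the number of users $N$ per cell. Jung, Park and Shin \cite{JPS} obtained $KS$ DoF in $K$ cells with $N=\omega(\mathrm{SNR}^{(K-1)S})$ single-antenna users. For users with $L$ antennas, Yang, Shin, Jung and Paulraj \cite[Theorem~2]{YSJP} used singular value decomposition (SVD)-based beamforming to reduce the condition to
\begin{equation}\label{eq:old}
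N=\omega\big(\mathrm{SNR}^{(K-1)S-L+1}\big).
\end{equation}
The same law was later obtained with quantized weight vectors \cite{codebook} and in the downlink \cite{ODIA}. Necessary conditions on the network size were given in \cite{TW} for interference channels with single-user decoders.

In this paper, we ask for the best possible exponent as a function of the target DoF. We keep the operating constraints of OIA: local channel state information (CSI) at the users, scheduling by a scalar metric, no coordination, and no dimension extension. The signal constellations are left free. Our results are as follows.
\begin{itemize}
\item For $K=2$, the optimal DoF with $N=\mathrm{SNR}^{a+o(1)}$ are exactly $\min\{2M,\,M+a+L(a+L)/M\}$, for all $M$, $L$ and $a\ge0$. Here $M$ is the number of antennas at a base station (BS).
\item For every $K$, the exponent in (\ref{eq:old}) can be lowered to $((K-1)S-L)^+$. It can be lowered to $KS-M-L$ if $KS\ge(\lceil L/M\rceil+1)M$.
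\item For $S<M$ and large $K$, a further $(M+o(1))\ln K$ can be saved. No scheme with a bounded number of beams saves more, and no OIA scheme saves more than $O(\ln^2K)$.
\end{itemize}

The scheme combines the scheduling of \cite{JPS,YSJP} with integer constellations \cite{real}, lattice alignment \cite{BPT}, and power layering \cite{ETW}. The converses count inputs that a receiver cannot tell apart, in the spirit of aligned image sets \cite{DJ} and of the exceptional-set estimates for projections of Kaufman \cite{Kaufman} and Falconer \cite{Falconer}. The difficulty here is that a user knows its own channels exactly and may adapt its constellation to them.

Section \ref{sec:model} gives the model and Section \ref{sec:scheme} the scheme. Section \ref{sec:ach} states the achievable DoF. Section \ref{sec:comp} presents the upper bounds and comparisons, and Section \ref{sec:conc} concludes.

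\textit{Notations:} We write $\rho=\mathrm{SNR}$ and $x^+=\max\{x,0\}$. The Gaussian integers are $\mathbb{Z}[\mathrm{i}]$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants independent of $\rho$. A \emph{level} $p\in[0,1]$ stands for the amplitude $\delta_p=\rho^{(p-1)/2}$, so level $0$ is the noise and level $1$ is full power.

\section{System and Channel Models}\label{sec:model}

There are $K\ge2$ cells, each with one $M$-antenna BS and $N$ users with $L$ antennas. BS $k$ receives
\begin{equation}
\y_k=\sum_u\bH_{k,u}\x_u+\mathbf{z}_k,\qquad \mathbf{z}_k\sim\mathcal{CN}(\mathbf{0},\rho^{-1}\mathbf{I}),
\end{equation}
where the sum runs over the selected users of all cells. The matrices $\bH_{k,u}\in\mathbb{C}^{M\times L}$ have independent $\mathcal{CN}(0,1)$ entries and stay fixed during transmission. User $u$ knows only its local CSI $\bH_u=(\bH_{k,u})_{k=1}^K$.

\begin{definition}[OIA scheme]\label{def:scheme}
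For each $\rho$, the users of each cell are divided in advance into pools. Each pool has a real-valued scheduling metric and an input law on $\mathbb{C}^L$ of power at most one, both arbitrary measurable functions of a user's local CSI. From each pool the BS selects a prescribed number of users with the smallest metrics, breaking ties at random. The total number of selected users is arbitrary but does not depend on $\rho$. Given the channels, their inputs are independent across users and i.i.d.\ across time slots.
\end{definition}

Let $\x^{(k)}$ collect the inputs of cell $k$. For a channel realization, the sum-rate is
\begin{equation}
R=\sum_{k=1}^K I\big(\x^{(k)};\y_k\big).
\end{equation}
Thus each BS decodes its own users jointly and treats the others as noise with its true distribution. A scheme \emph{attains} $D$ DoF if $\Pr\{R\ge D\log\rho\}\to1$ as $\rho\to\infty$. Let $D^*(a)$ be the supremum of the DoF attained with $N\le\rho^{a+o(1)}$. The optimal user scaling exponent is
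\begin{equation}
a^*(D)=\inf\{a\ge0: D^*(a)\ge D\}.
\end{equation}

A scheme has \emph{codebook exponent} $b$ if each user picks its input law from a fixed list of at most $\rho^{b+o(1)}$ laws. We write $D_b^*$ and $a_b^*$ for the optima over such schemes.

This subclass covers beamforming. Suppose a user sends $r$ independent symbols, whose laws do not depend on the CSI, along $r$ weight vectors that do. Rounding the weights to precision $\delta_0$ changes $R$ by $o(\log\rho)$ and gives $b=rL$. In particular, the schemes of \cite{JPS,YSJP,codebook} are covered by $b=L$.

\section{Proposed Layered OIA for MIMO IMAC}\label{sec:scheme}

\subsection{Overall Procedure}

\subsubsection{Initialization (Windows and Layers)}
A set of active cells is chosen. The other cells are silent and their BSs are ignored. Each receive antenna $\alpha$ is given a \emph{window} of levels $[f_\alpha,q_\alpha]\subseteq[0,1]$ and the lattice $\Lambda_\alpha=\delta_{q_\alpha}\mathbb{Z}[\mathrm{i}]$. The length of the part of the window below level $p$ is
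\[
\varphi_\alpha(p)=\big(\min\{p,q_\alpha\}-f_\alpha\big)^+.
\]
For a set $\cS$ of BSs, let $\Phi_{\cS}(p)$ be the sum of $\varphi_\alpha(p)$ over their antennas.

A finite set $\Theta$ of \emph{layers} is also chosen. Layer $\theta$ has a home cell, a level $p_\theta>0$, a load $m_\theta>0$, and a set $\cS_\theta$ of other BSs at which it is aligned. It has a fixed reference value $v_{\theta,\alpha}\in\mathbb{C}$ at each antenna $\alpha$ of $\cS_\theta$. The design is \emph{feasible} if
\begin{equation}\label{eq:feasible}
\sum_{\theta:\;k\notin\cS_\theta,\;p_\theta\le p}m_\theta\le\Phi_{\{k\}}(p)
\quad\text{for every active BS $k$ and every $p$.}
\end{equation}
The users of a cell are divided evenly into pools, one for each layer of that cell.

\subsubsection{Stage 1 (Weight Design and Metric Feedback)}
Let $\mathbf{g}_{\alpha,u}^T$ be the channel row from user $u$ to antenna $\alpha$, and let
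\[
\mathcal{W}_\theta=\{\w\in\delta_0\mathbb{Z}[\mathrm{i}]^L:\ \delta_{p_\theta}\le\|\w\|\le2\delta_{p_\theta}\}.
\]
A user of layer $\theta$ reports
\begin{equation}\label{eq:metric}
\eta_u=\min_{\w\in\mathcal{W}_\theta}\ \max_{\alpha\text{ in }\cS_\theta}\
\frac{\dist(\mathbf{g}_{\alpha,u}^T\w-v_{\theta,\alpha},\,\Lambda_\alpha)}{\delta_{f_\alpha}}
\end{equation}
and takes a minimizer as its weight vector $\w_u$.

\subsubsection{Stage 2 (User Selection)}
The BS selects the $n$ users with the smallest metrics in each pool.

\subsubsection{Stage 3 (Uplink Communication)}
Fix $\epsilon\in(0,1)$ and put $Q=\rho^{M/n}$. A selected user of layer $\theta$ sends $\x_u=\w_us_u/(2Q)$, where $s_u$ is uniform on the integers in $[0,\rho^{(1-\epsilon)m_\theta/n})$. BS $k$ rescales its signal and reduces it modulo $\Lambda_\alpha$ at antenna $\alpha$. It then jointly detects the symbols of all layers that are not aligned at it.

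\subsection{Sum-Rate Calculation}

Define the \emph{cost} of layer $\theta$ by
\begin{equation}\label{eq:cost}
e_\theta=\max_{0\le p\le p_\theta}\big\{\Phi_{\cS_\theta}(p_\theta)-\Phi_{\cS_\theta}(p)-L(p_\theta-p)\big\}.
\end{equation}
If all the windows of $\cS_\theta$ start at $0$, then $\Phi_{\cS_\theta}$ is concave and the maximum is at an endpoint. In that case
\begin{equation}\label{eq:cost0}
e_\theta=\big(\Phi_{\cS_\theta}(p_\theta)-Lp_\theta\big)^+.
\end{equation}

\begin{lemma}[Distribution of the metric]\label{lem:metric}
The reference values can be chosen so that a user of layer $\theta$ has $\Pr\{\eta_u\le1\}\gtrsim\rho^{-e_\theta}/\log\rho$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:metric}.
\end{IEEEproof}

\begin{proposition}\label{prop:rate}
Let a feasible design have all costs at most $a$, and let $N\ge\rho^a\log^2\rho$. Then for every $D<\sum_\theta m_\theta$, the layered OIA with suitable $\epsilon$ and $n$ attains $D$ DoF.
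\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:rate}.
\end{IEEEproof}

\subsection{Geometric Interpretation}

Inside its windows, a BS of $\cS_\theta$ sees all $n$ users of layer $\theta$ along one reference vector. They therefore appear as the single integer $\sum_us_u$, which occupies $O(1/n)$ DoF. At the remaining BSs the same users arrive in independent directions and can be separated.

A weak layer is cheap to align, since only the levels below it have to match. A strong layer is aligned at as many BSs as the user population allows, and the other BSs detect it.

\section{DoF Achievability}\label{sec:ach}

\begin{theorem}[User scaling law: Layered OIA]\label{th:ach}
Each of the following is a lower bound on $D_L^*(a)$, and hence on $D^*(a)$.
\begin{enumerate}
\item[(i)] For $K=2$ and every $a\ge0$: $\ \min\{2M,\ M+a+L(a+L)/M\}$.
\item[(ii)] For every $a\ge0$: $\ K\min\{M,\ (a+L)/(K-1)\}$.
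\item[(iii)] For $\lceil L/M\rceil M\le a+L\le(K-1)M$: $\ a+L+M$.
\item[(iv)] For $a=AM$ and integers $1\le A<K'\le K$: $\ \displaystyle a+\frac{AM}{K'}\sum_{j=2}^{K'-A}\frac1j$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:ach}.
\end{IEEEproof}

\begin{remark}
For $a>0$, $N\ge\rho^a$ suffices, because the scheme can be designed for an SNR of $\rho^{1-\epsilon}$. Some of the designs treat the cells unequally. Rotating the roles of the cells over time gives all of them the same average DoF.
\end{remark}

\section{Comparison with Upper Bounds and Existing Schemes}\label{sec:comp}

\subsection{Upper Bounds for DoF}

\begin{theorem}[Converse]\label{th:conv}
Let $a\ge0$. For $K=2$,
\begin{equation}\label{eq:two}
D^*(a)\le\min\{2M,\ M+a+L(a+L)/M\}.
\end{equation}
For every $K$ and $b$,
\begin{align}
D^*(a)&\le\tfrac12\,(KM+a+L+M),\label{eq:half}\\
D_b^*(a)&\le a+b+2M+M\ln K,\label{eq:log}\\
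D^*(a)&\le a+L+2M+(M+3L)(1+\log_2K)^2.\label{eq:logsq}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendices \ref{app:tools} and \ref{app:conv}.
\end{IEEEproof}

Together, the two theorems give the following user scaling laws.

\begin{corollary}[Optimal user scaling]\label{cor}
For $K=2$ and all $M$, $L$ and $S\le M$,
\begin{equation}\label{eq:twoexp}
a^*(2S)=\frac{\big(M(2S-M)-L^2\big)^+}{M+L}.
\end{equation}
For fixed $M$, $L$, $0<S<M$ and $b\ge L$, as $K\to\infty$,
\begin{gather}
a_b^*(KS)=KS-M\ln K+O(\ln\ln K),\label{eq:many}\\
KS-O(\ln^2K)\le a^*(KS)\le KS-M\ln K+O(\ln\ln K).\label{eq:manygen}
\end{gather}
\end{corollary}
\begin{IEEEproof}
Solving $M+a+L(a+L)/M=2S$ gives (\ref{eq:twoexp}). The lower bounds in (\ref{eq:many}) and (\ref{eq:manygen}) follow from (\ref{eq:log}) and (\ref{eq:logsq}).

For the upper bounds, apply Theorem \ref{th:ach}(iv) with
\[
A=\lceil KS/M-\ln K+\ln\ln K+C_0\rceil,\qquad K'=A+\lceil A/\ln A\rceil .
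\]
Since $S<M$, we have $K'\le K$ for large $K$. The resulting DoF are at least $AM+M(\ln K-\ln\ln K-O(1))$, which exceeds $KS$ if the constant $C_0$ is large enough.
\end{IEEEproof}

\begin{remark}
The bounds are also informative for small $K$. Put $\tau=(K-1)M-L$. If $KS\ge(\lceil L/M\rceil+1)M$, then Theorem \ref{th:ach}(iii) and (\ref{eq:half}) give
\[
\tau-2K(M-S)\le a^*(KS)\le\tau-K(M-S).
\]
\end{remark}

\subsection{Comparison with Existing Methods}

Theorem \ref{th:ach}(ii) lowers the exponent in (\ref{eq:old}) by one whenever that exponent is positive. Where it applies, part (iii) lowers it by $M-S+1$. For $S<M$, the saving from part (iv) grows without bound in $K$. Table \ref{tab} gives some two-cell values.

\begin{table}[h]
\caption{User scaling exponents for $2S$ DoF in two cells.}\label{tab}
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
$(M,L,S)$&$(3,1,2)$&$(4,1,3)$&$(4,2,3)$&$(8,2,6)$&$(8,4,5)$\\\hline
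SVD-based OIA \cite{YSJP}&$2$&$3$&$2$&$5$&$2$\\\hline
Layered OIA (optimal)&$1/2$&$7/5$&$2/3$&$14/5$&$0$\\\hline
\end{tabular}
\end{table}

These gains have a price. The layered OIA selects more than $S$ users per cell and uses joint detection in place of zero forcing. In the design for (iv), a BS must also know the effective channels of the foreign users that it detects. The guarantees concern the DoF only, and we make no claim at moderate SNR.

The converses apply to Definition \ref{def:scheme}. They do not cover shared CSI as in \cite{real}, symbol extensions as in \cite{ZHF}, or joint scheduling across pools.

\section{Conclusion}\label{sec:conc}

Layering over signal levels lowers the number of users that OIA needs. For two cells, the resulting trade-off between DoF and user scaling is optimal over its whole range. For many cells, it is optimal up to $O(\ln\ln K)$ in the exponent among schemes with a bounded codebook exponent. Two questions remain open: the exact trade-off for a fixed $K\ge3$, and whether $\ln^2K$ in (\ref{eq:manygen}) can be replaced by $\ln K$.

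\appendices

\section{Proof of Lemma \ref{lem:metric}}\label{app:metric}

Let $\xi\sim\mathcal{CN}(0,\sigma^2)$ and $\nu=\min\{\sigma,\delta_{q_\alpha}\}$. The density of $\xi$ modulo $\Lambda_\alpha$ is $\lesssim\nu^{-2}$ everywhere, and it is $\gtrsim\nu^{-2}$ within distance $\nu$ of the lattice. Hence, for $\sigma\ge\delta_p$, $r\ge1$ and any $z\in\mathbb{C}$,
\begin{equation}\label{eq:gauss}
\Pr\{\dist(\xi-z,\Lambda_\alpha)\le r\delta_{f_\alpha}\}\lesssim r^2\rho^{-\varphi_\alpha(p)}.
\end{equation}
The reverse inequality holds when $z=0$, $r=1$ and $\sigma\le3\delta_p$.

Write $\Phi=\Phi_{\cS_\theta}$ and draw the $v_{\theta,\alpha}$ independently from $\mathcal{CN}(0,\delta_{p_\theta}^2)$. Let $E_\w$ be the event that the maximum in (\ref{eq:metric}) is at most $1$ for $\w$, and let $Z=\sum_{\w\in\mathcal{W}_\theta}1_{E_\w}$. Since $|\mathcal{W}_\theta|\asymp\rho^{Lp_\theta}$, we have $\mathrm{E}Z\asymp\rho^{Lp_\theta-\Phi(p_\theta)}$.

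Suppose $\delta_p\le\|\w-\w'\|\le4\delta_p$. The event $E_\w\cap E_{\w'}$ forces $\dist(\mathbf{g}_{\alpha,u}^T(\w-\w'),\Lambda_\alpha)\le2\delta_{f_\alpha}$ for all $\alpha$ in $\cS_\theta$. This condition involves only the channels and has probability $\lesssim\rho^{-\Phi(p)}$. Given the channels, $E_\w$ has probability $\lesssim\rho^{-\Phi(p_\theta)}$, by (\ref{eq:gauss}) applied to the reference values.

For each $\w$ there are $\lesssim\rho^{Lp}$ such $\w'$, and $O(\log\rho)$ values of $p\in[0,p_\theta]$ cover all $\w'\ne\w$. Therefore
\[
\mathrm{E}Z^2\lesssim\mathrm{E}Z\cdot\log\rho\cdot\max_{0\le p\le p_\theta}\rho^{Lp-\Phi(p)}.
\]
It follows that $\Pr\{Z>0\}\ge(\mathrm{E}Z)^2/\mathrm{E}Z^2\gtrsim\rho^{-e_\theta}/\log\rho$. Some fixed choice of the reference values does at least as well as this average.

\section{Proof of Proposition \ref{prop:rate}}\label{app:rate}

By Lemma \ref{lem:metric}, the number of users in a pool with $\eta_u\le1$ is binomial with mean tending to infinity. So with high probability all selected users have $\eta_u\le1$. Condition on the channels from each user to the BSs at which its layer is aligned. This fixes the selection and the weights, while all other channels remain independent Gaussians.

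Feasibility gives $m_\theta\le M$, so $s_u\le Q$ and the power constraint holds. After multiplication by $2Q$, antenna $\alpha$ of BS $k$ observes, modulo $\Lambda_\alpha$,
\[
\sum_{u\text{ not aligned at }k}\mathbf{g}_{\alpha,u}^T\w_us_u+\sum_{\theta:\,k\in\cS_\theta}t_\theta v_{\theta,\alpha}+\zeta_\alpha .
\]
Here $t_\theta$ is an integer in $[0,nQ]$. The term $\zeta_\alpha$ is the scaled noise plus a misalignment of size at most $n|\Theta|Q\delta_{f_\alpha}$. Thus $|\zeta_\alpha|\le Q^2\delta_{f_\alpha}/2$ with probability tending to one.

The non-aligned symbols are then determined uniquely, unless some differences $(\Delta s_u)\ne\mathbf{0}$ and $(\Delta t_\theta)$ satisfy
\begin{equation}\label{eq:confuse}
\dist\Big(\sum_u\mathbf{g}_{\alpha,u}^T\w_u\Delta s_u+\sum_\theta\Delta t_\theta v_{\theta,\alpha},\ \Lambda_\alpha\Big)\le Q^2\delta_{f_\alpha}
\end{equation}
at all $M$ antennas. Let $p$ be the highest level of a user with $\Delta s_u\ne0$. The first sum is Gaussian with variance at least $\delta_p^2$, independently across antennas. By (\ref{eq:gauss}), the event (\ref{eq:confuse}) has probability $\lesssim Q^{4M}\rho^{-\Phi_{\{k\}}(p)}$.

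Let $m$ be the left side of (\ref{eq:feasible}) at this $p$. There are $\lesssim\rho^{(1-\epsilon)m}Q^{|\Theta|}$ such differences. The union bound is therefore
\[
\lesssim\rho^{-\epsilon\min_\theta m_\theta+(4M+|\Theta|)M/n},
\]
which tends to zero for large fixed $n$. By Fano's inequality, $R\ge(1-\epsilon-o(1))\sum_\theta m_\theta\log\rho$ with high probability.

\section{Proof of Theorem \ref{th:ach}}\label{app:ach}

Since $|\mathcal{W}_\theta|\lesssim\rho^L$, the scheme has codebook exponent $L$. By Proposition \ref{prop:rate}, it suffices to give feasible designs of cost at most $a$. In (i)--(iii), each active cell has one layer, aligned at all other active BSs, and (\ref{eq:feasible}) holds with equality at its level.

(i) If $a+L\ge M$, use (ii). Otherwise put
\[
p=\frac{a+L}{M},\qquad f=p-\frac{a}{M-L}\in[0,p].
\]
BS 1 has the window $[0,1]$ at $L$ antennas and $[f,1]$ at the others. BS 2 has the window $[0,p]$ at all antennas.

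Cell 1 uses level $1$ and load $M-(M-L)f$. By (\ref{eq:cost0}), its cost is $Mp-L=a$. Cell 2 uses level $p$ and load $Mp$. Since $\Phi_{\{1\}}(p')=Lp'+(M-L)(p'-f)^+$, its cost (\ref{eq:cost}) is $(M-L)(p-f)=a$. The total load is $M+a+Lp$.

(ii) Put $d=\min\{M,(a+L)/(K-1)\}$. Use the window $[0,d/M]$ everywhere, and level $1$ and load $d$ in every cell. The cost is $((K-1)d-L)^+\le a$.

(iii) Write $a+L=(\kappa-1+p)M$ with $\kappa$ an integer and $0\le p<1$. By assumption, $(\kappa-1)M\ge L$. Give $\kappa$ cells the windows $[0,1]$, level $1$ and load $M$. If $p>0$, give one further cell the windows $[0,p]$, level $p$ and load $Mp$. The first $\kappa$ layers cost $a$. The last one costs
\[
p(\kappa M-L)=a-(1-p)\big((\kappa-1)M-L\big)\le a .
\]
The total load is $(\kappa+p)M=a+L+M$.

(iv) Activate $K'$ cells, with all windows equal to $[0,1]$. Put $p_\kappa=A/\kappa$ for $A\le\kappa<K'$, and $p_{K'}=0$. For each $A\le\kappa<K'$, cell $i$ has a layer with level $p_\kappa$ and load $M(p_\kappa-p_{\kappa+1})/(K'-\kappa)$, aligned at BSs $i+1,\dots,i+\kappa$ modulo $K'$. Its cost is at most $\kappa Mp_\kappa=a$.

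At each BS, exactly $K'-\kappa$ of the layers with index $\kappa$ are not aligned. The left side of (\ref{eq:feasible}) thus telescopes to at most $Mp$. The total load is
\[
\frac{K'AM}{K'-1}+\sum_{\kappa=A}^{K'-2}\frac{K'AM}{\kappa(\kappa+1)(K'-\kappa)}\ \ge\ a+\frac{AM}{K'}\sum_{j=2}^{K'-A}\frac1j .
\]

\section{Limits on Alignment with Local CSI}\label{app:tools}

Fix a scheme that attains $D$ DoF with $N\le\rho^{a+o(1)}$. From now on, ``user'' means selected user.

\subsection{The Effect of Scheduling}

Using the tie-breaking randomness, transform the metrics of a pool into i.i.d.\ uniform variables. Let $U$ be the smallest value that is not selected, with $U=1$ if all are selected. Given $U$, the selected users, listed in random order, have independent channels with density at most $1/U$ relative to the Gaussian law. Moreover, $\Pr\{U<1/(N\log\rho)\}\le1/\log\rho$.

With high probability all channel matrices have norm at most $\log\rho$. We condition on this event and on suitable values of the thresholds $U$. We may then assume the following:
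\begin{itemize}
\item the $\bH_u$ are independent, each with density at most $\rho^{a+o(1)}$ relative to the Gaussian law;
\item $\|\bH_{k,u}\|\le\log\rho$ for all $k$ and $u$;
\item $\mathrm{E}R\ge(D-o(1))\log\rho$.
\end{itemize}

\subsection{Local Entropies}

Fix an integer $J$. All levels now lie in $\{0,1/J,\dots,1\}$. Put $p^-=p-1/J$ and $a'=a+KM/J$. Let $[\x]_p$ be the dyadic cube containing $\x$ whose side lies in $(\delta_p/2,\delta_p]$, and let $\bt_{k,u}=\y_k-\bH_{k,u}\x_u$.

For any tuple $A$ of the finitely many variables $[\x_u]_p$, $[\y_k]_p$ and $[\bt_{k,u}]_p$, define the random number
\[
\hat\h(A)=-\log P(A\mid\bH)/\log\rho .
\]
Here $\bH$ collects the users' channels, and the probability is evaluated at the realized value of $A$. Put $\hat\h(A|B)=\hat\h(A,B)-\hat\h(B)$.

If $\mathcal{L}$ is a list of values determined by $(B,\bH)$, summing over the list gives
\begin{equation}\label{eq:list}
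\Pr\{A\in\mathcal{L},\ |\mathcal{L}|\le\rho^s,\ \hat\h(A|B)>s+\epsilon\}\le\rho^{-\epsilon}.
\end{equation}
Also, $\mathrm{E}[P(A|B,\bH)/P(A|B,C,\bH)]\le1$, so Markov's inequality gives
\begin{equation}\label{eq:sub}
\Pr\{\hat\h(A|B,C)>\hat\h(A|B)+\epsilon\}\le\rho^{-\epsilon}.
\end{equation}
By (\ref{eq:list}) and the power constraint, the coordinates of $\hat\h$ have uniformly exponential tails. Along a subsequence, $\hat\h$ therefore converges in distribution to a random vector $\h$, and its mean converges too.

Define mutual information $\mi$ from $\h$ in the usual way. Inside $\h$ and $\mi$, a vector without brackets means its level-$0$ cube. We say that $B$ determines $A$ if $\h(A|B)=0$. By (\ref{eq:list}) and (\ref{eq:sub}), the following hold almost surely.
\begin{enumerate}
\item[(P1)] $\h$ satisfies the Shannon inequalities. In the sense of $\h$, the input $\x_u$ is independent of the tuple formed by $\bt_{k,u}$ and the other inputs.
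\item[(P2)] Level-$1$ cubes have entropy zero. For $q\le p$, we have $\h([\y_k]_q|[\y_k]_p)\le M(p-q)$ and $\h([\x_u]_q|[\x_u]_p)\le L(p-q)$.
\item[(P3)] The cubes $([\x_u]_p)_u$ determine $[\y_k]_p$. Given $[\x_u]_p$, the cubes $[\y_k]_p$ and $[\bt_{k,u}]_p$ determine each other.
\end{enumerate}

Put $r_k=\mi(\x^{(k)};\y_k)$ and $r=\sum_kr_k$. We claim that $D\le\mathrm{E}r$. Let $\bt$ be the interference plus noise at BS $k$, and let $h_{\rm d}$ denote differential entropy. Then $I(\x^{(k)};\y_k)=h_{\rm d}(\y_k)-h_{\rm d}(\bt)$, and
\begin{align*}
h_{\rm d}(\y_k)&\le H([\y_k]_0)-M\log\rho,\\
H([\y_k]_0|[\x^{(k)}]_0)-O(\log\log\rho)&\le H([\bt]_0)\le h_{\rm d}(\bt)+M\log\rho+O(1).
\end{align*}
The last step uses that $[\bt]_0$ has entropy $O(1)$ given the inputs. This proves the claim. It now suffices to bound $r$ for almost every $\h$ and then let $J\to\infty$.

Below, $V$ and $V_k$ denote tuples of input cubes. Define the \emph{free dimension} of BS $k$ below level $p$ by
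\[
c_k(p|V)=Mp-\h(\y_k|[\y_k]_p,V)\in[0,Mp].
\]
It is nondecreasing in $V$, and it is nondecreasing and $M$-Lipschitz in $p$.

If $V$ does not involve user $u$, then (P1) and (P3) give $\mi(\x_u;[\y_k]_p|[\x_u]_p,V)=0$. This has two consequences:
\begin{align}
c_k(p|V,\x_u)-c_k(p|V)&=\mi(\x_u;\y_k|[\y_k]_p,V)\ge\mi(\x_u;\y_k|[\x_u]_p,V),\label{eq:incr}\\
r_k=\mi(\x^{(k)};[\y_k]_p)+\mi(\x^{(k)};\y_k|[\y_k]_p)&\le\sum_{u\text{ in cell }k}\h([\x_u]_p)+c_k(p|\x^{(k)}).\label{eq:split}
\end{align}

\subsection{The Cost of Hiding a User}

Fix a user $u$ and tuples $V_k$ that do not involve $u$. Abbreviate
\[
\x=\x_u,\quad \bt_k=\bt_{k,u},\quad c_k(p)=c_k(p|V_k,\x),\quad \iota_k(p)=\mi(\x;\y_k|[\x]_p,V_k).
\]
Call a set $\cS$ of BSs \emph{ambiguous at level} $p>0$ if $\h([\x]_{p^-}|[\x]_p,(\y_k,V_k)_{k\in\cS})>0$.

\begin{lemma}\label{lem:key}
Almost surely, the following hold for all choices of $u$ and $(V_k)$.
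\begin{enumerate}
\item[(a)] If $\{k\}$ is ambiguous at level $p$, then $c_k(p)\le a'+Lp$.
\item[(b)] Let $0<p\le P$. Let $\cS_1,\dots,\cS_g$ be disjoint sets with $\sum_{k\in\cS_l}\iota_k(P)<\h([\x]_{p^-}|[\x]_P)$ for each $l$. Then $\sum_l\sum_{k\in\cS_l}c_k(p)\le a'+gL$.
\item[(c)] Let the scheme have codebook exponent $b$. Suppose that $0<s\le M$ and $\h([\x]_q|[\x]_P)\ge s(P-q)$ for all $q\le P$. Then for every set $\cS$,
\[
\sum_{k\in\cS}\Big(c_k(P)-\frac Ms\,\iota_k(P)\Big)\le a'+b.
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
There are finitely many choices of $u$ and $(V_k)$, so we fix one. We first prove two statements.

If disjoint sets $\cS_l$ are ambiguous at levels $p_l$, then
\begin{equation}\label{eq:A}
\sum_l\Big(\sum_{k\in\cS_l}c_k(p_l)-Lp_l\Big)\le a'.
\end{equation}
If the codebook exponent is $b$ and $\{k\}$ is ambiguous at level $q_k$ for each $k\in\cS$, then
\begin{equation}\label{eq:B}
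\sum_{k\in\cS}\big(c_k(q_k)-\iota_k(q_k)\big)\le a'+b.
\end{equation}

Each statement fails on an open set of vectors. Fix a violating vector in the support of $\h$, and read $\h$, $c_k$ and $\iota_k$ as its deterministic values. Let $\mathcal{E}$ be the event that $\hat\h$ lies within $\epsilon$ of it. It suffices to show that $\Pr(\mathcal{E})\to0$ for small $\epsilon$.

\emph{Step 1: one difference vector.}
Consider BS $k$ at its relevant level $p$. By (P1) and (P3), $\h(\bt_k|[\bt_k]_p,V_k)=Mp-c_k(p)$. Let $\mathcal{T}_k$ be the union of the level-$0$ cubes whose probability under $\bt_k$, given their level-$p$ cube, $V_k$ and $\bH$, is at least $\rho^{c_k(p)-Mp-O(\epsilon)}$. On $\mathcal{E}$ we have $\bt_k\in\mathcal{T}_k$. Each level-$p$ cube contains at most $\rho^{Mp-c_k(p)+O(\epsilon)}$ cubes of $\mathcal{T}_k$. Because CSI is local, the collection $(\bt_k,\mathcal{T}_k)_k$ is independent of $(\bH_u,\x)$. We condition on it in the estimates under the Gaussian law.

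Call $\x'$ \emph{compatible at} $k$ if the center of $[\y_k]_0$, minus $\bH_{k,u}\x'$, is within $\delta_0\log^2\rho$ of $\mathcal{T}_k$. On $\mathcal{E}$, every point of $[\x]_0$ is compatible. If $\x'$ is compatible, then every $\bd$ within $\delta_0$ of $\x-\x'$ satisfies
\begin{equation}\label{eq:hidden}
\dist(\bt_k+\bH_{k,u}\bd,\mathcal{T}_k)\le2\delta_0\log^2\rho,\qquad\|\bH_{k,u}\|\le\log\rho .
\end{equation}

Fix $\bd$ with $\delta_{p^-}\le\|\bd\|\lesssim\delta_p$, and let $\bH_{k,u}$ be Gaussian. Then $\bH_{k,u}\bd$ has density at most $\delta_{p^-}^{-2M}$. Only $\rho^{o(1)}$ level-$p$ cubes can be reached in (\ref{eq:hidden}). Hence
\begin{equation}\label{eq:one}
\Pr\{(\ref{eq:hidden})\}\le\rho^{Mp-c_k(p)+O(\epsilon)}(\delta_0/\delta_{p^-})^{2M}=\rho^{-c_k(p)+M/J+O(\epsilon)}.
\end{equation}

\emph{Step 2: proof of (\ref{eq:A}).}
Take a $\delta_0$-net of the vectors whose norm lies between $\delta_{p_l^-}$ and the diameter of a level-$p_l$ cube. It has $\lesssim\rho^{Lp_l}$ points. Let $\mathcal{A}_l$ be the event that some point of the net satisfies (\ref{eq:hidden}) for all $k\in\cS_l$.

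Suppose $\mathcal{E}$ holds and $\mathcal{A}_l$ does not. Then all points of $[\x]_{p_l}$ that are compatible throughout $\cS_l$ lie within $\delta_{p_l^-}$ of $\x$. They give a list of $O(1)$ candidates for $[\x]_{p_l^-}$. By ambiguity and (\ref{eq:list}), $\Pr(\mathcal{E}\setminus\mathcal{A}_l)\to0$.

Under the Gaussian law the matrices $\bH_{k,u}$ are independent across $k$. Combining (\ref{eq:one}), the union bound over the nets, and the density bound on $\bH_u$, we obtain
\[
\Pr\Big(\bigcap_l\mathcal{A}_l\Big)\le\rho^{\,a'+\sum_l\left(Lp_l-\sum_{k\in\cS_l}c_k(p_l)\right)+O(\epsilon)}\to0 .
\]
This proves (\ref{eq:A}), and (a) is a special case.

\emph{Step 3: proof of (\ref{eq:B}).}
Fix $k\in\cS$ and write $q=q_k$. Put
\[
\mu_k=\h(\x|[\x]_q),\quad \beta_k=\h(\x|[\x]_q,\y_k,V_k),\quad \beta_k'=\h(\x|[\x]_{q^-},\y_k,V_k).
\]
Then $\mu_k-\beta_k=\iota_k(q)$, and ambiguity means $\beta_k'<\beta_k$.

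Let $\mathcal{X}_k$ consist of the centers of the level-$0$ cubes in $[\x]_q$ whose conditional probability is at least $\rho^{-\mu_k-O(\epsilon)}$. It has at most $\rho^{\mu_k+O(\epsilon)}$ points and depends only on $\x$ and the input law. Let $Z_k$ count the $\x'\in\mathcal{X}_k$ such that $\bd=\x-\x'$ has norm at least $\delta_{q^-}$ and satisfies (\ref{eq:hidden}).

Now list the compatible points of $\mathcal{X}_k$ whose cubes have probability at least $\rho^{-\beta_k'-O(\epsilon)}$ given their level-$q^-$ cube, $[\y_k]_0$, $V_k$ and $\bH$. On $\mathcal{E}$, this list contains the center of $[\x]_0$. By (\ref{eq:list}), outside an event of vanishing probability it then has at least $\rho^{\beta_k-O(\epsilon)}$ points. At most $\rho^{\beta_k'+O(\epsilon)}$ of them lie within $\delta_{q^-}$ of $\x$. Thus $Z_k\ge\rho^{\beta_k-O(\epsilon)}$.

The law of the triple (codebook index, $\x$, $\bH_u$) is dominated by $\rho^{a+o(1)}$ times a sum of $\rho^{b+o(1)}$ probability measures. Under each of these, the index is fixed and $\bH_u$ is Gaussian and independent of $\x$. So (\ref{eq:one}) gives
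\[
\mathrm{E}\prod_{k\in\cS}Z_k\le\rho^{\,a'+b+\sum_k(\mu_k-c_k(q_k))+O(\epsilon)}.
\]
Since (\ref{eq:B}) is violated, Markov's inequality yields $\Pr(\mathcal{E})\to0$.

\emph{Step 4: proof of (c).}
Let $q_k$ be the highest level at most $P$ at which $\{k\}$ is ambiguous. If there is none, put $q_k=0$; the corresponding term in (\ref{eq:B}) is then zero. The tuple $([\x]_P,\y_k,V_k)$ determines $[\x]_{q_k}$, so
\[
\iota_k(P)=\h([\x]_{q_k}|[\x]_P)+\iota_k(q_k)\ge s(P-q_k)+\iota_k(q_k).
\]
Using $c_k(q_k)\ge c_k(P)-M(P-q_k)$ and $s\le M$, we get $c_k(q_k)-\iota_k(q_k)\ge c_k(P)-(M/s)\iota_k(P)$. Now apply (\ref{eq:B}).

\emph{Step 5: proof of (b).}
First modify the experiment so that, given $\bH$, the pairs $(\bt_k,V_k)$ are independent across $k$ and keep their marginals. Put $\y_k=\bt_k+\bH_{k,u}\x$ and pass to a further subsequence. Steps 1 and 2 apply unchanged. Independence now gives
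\[
\mi\big(\x;(\y_k)_{k\in\cS_l}\,\big|\,[\x]_P,(V_k)_{k\in\cS_l}\big)\le\sum_{k\in\cS_l}\iota_k(P)<\h([\x]_{p^-}|[\x]_P).
\]
Hence $\cS_l$ is ambiguous at some level in $[p,P]$. By (\ref{eq:A}) and the monotonicity of $c_k$, (b) holds in the modified experiment.

It remains to return to the original experiment. Statement (b) fails on an open set, and it involves only coordinates of $\hat\h$ that refer to at most one BS. Take a closed box in these coordinates inside the failure set. Given $(\bH,\x)$, membership in the box is an intersection $\bigcap_kE_k$, where $E_k$ depends only on $(\bt_k,V_k)$. Conditionally,
\[
\Pr\Big(\bigcap_kE_k\Big)\le\min_k\Pr(E_k)\le\Big(\prod_k\Pr(E_k)\Big)^{1/K}.
\]
The product is the conditional probability of the box in the modified experiment, and its mean tends to zero. By Jensen's inequality, the probability of the box tends to zero in the original experiment as well. The interiors of countably many such boxes cover the failure set.
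\end{IEEEproof}

\section{Proof of Theorem \ref{th:conv}}\label{app:conv}

Fix $\h$ with the properties in Appendix \ref{app:tools}, and put $C(p)=\sum_kc_k(p|\x^{(k)})$. Note that
\begin{equation}\label{eq:basic}
r_k\le M-\h(\y_k|\x^{(k)}),\qquad r\le C(p)+\sum_u\h([\x_u]_p),
\end{equation}
where the second inequality is (\ref{eq:split}).

\subsection{Two Cells}

By (\ref{eq:basic}), $r\le2M$, so we may assume $L<M$. For $\{i,k\}=\{1,2\}$, put
\[
\gamma_k(p)=\h(\y_k|\x^{(k)},[\x^{(i)}]_p).
\]
Let $p_i$ be the highest level with $Mp_i-\gamma_k(p_i)\le a'+Lp_i$. Level $0$ qualifies, so $p_i$ exists.

Let $p>p_i$ and let $u$ be a user of cell $i$. Take $V_k$ to consist of $\x^{(k)}$ and the level-$p$ cubes of the other users of cell $i$. Then
\[
c_k(p|V_k,\x_u)\ge Mp-\gamma_k(p)>a'+Lp .
\]
By Lemma \ref{lem:key}(a), the tuple $(\y_k,\x^{(k)},[\x^{(i)}]_p)$ determines $[\x_u]_{p^-}$. Descending from level $1$, we conclude that $(\y_k,\x^{(k)})$ determines $[\x^{(i)}]_{p_i}$.

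Assume by symmetry that $p_2\le p_1$, and put $m=\h([\x^{(2)}]_{p_2})$. Then $\h(\y_1|\x^{(1)})=m+\gamma_1(p_2)$, so
\begin{equation}\label{eq:r1}
r_1\le M-m-(M-L)p_2+a'.
\end{equation}
For any $p\ge p_2$, the independence of the cells and (P3) give
\[
r_2\le m+\mi(\x^{(2)};\y_2|[\x^{(2)}]_{p_2},[\x^{(1)}]_p)\le m+Mp-\gamma_2(p).
\]
Taking $p=p_2$ gives $r_2\le m+Mp_2$, and taking $p=p_1$ gives $r_2\le m+a'+L$. Average these two bounds with weights $1-L/M$ and $L/M$, and add (\ref{eq:r1}). The result is $r\le M+a'+L(a'+L)/M$, which proves (\ref{eq:two}).

\subsection{Proof of (\ref{eq:half})}

In this and the next two subsections, the users are revealed one at a time. When user $u$ of cell $i$ is revealed, we apply Lemma \ref{lem:key} to the BSs $k\ne i$, with $V_k$ consisting of $\x^{(k)}$ and the inputs revealed earlier. Omitting BS $i$ loses at most $M$ from a sum of free dimensions.

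Let $p_*$ be the highest level with $C(p_*)\le a'+L+M$, and reveal the users in any order. If $p_*<1$, Lemma \ref{lem:key}(b) with $g=1$, $P=1$ and $p^-=p_*$ shows that $\sum_{k\ne i}\iota_k(1)\ge\h([\x_u]_{p_*})$. If $p_*=1$, this is trivial. The chain rule and (\ref{eq:basic}) give
\[
KM-r\ge\sum_k\h(\y_k|\x^{(k)})\ge\sum_u\h([\x_u]_{p_*})\ge r-(a'+L+M).
\]

\subsection{Proof of (\ref{eq:log})}

Let $p_*$ be the lowest level with $C(p_*)\ge a'+b+2M$. If there is none, then $r\le C(1)$ and we are done. Otherwise $C(p_*)\le a'+b+2M+KM/J$. Put $s_u=\min\{M,\h([\x_u]_{p_*})\}$. By (\ref{eq:split}) and $r_k\le M$, we have $r\le C(p_*)+\sum_us_u$. It remains to show that $\sum_us_u\le M\ln K$.

We assign one level to each user with $s_u>0$, as in Riesz's rising sun lemma. Let $P_u$ be the largest maximizer of
\[
\psi(p)=\h([\x_u]_{p_*}|[\x_u]_p)-s_up .
\]
We have $\psi(1)\ge0$, while $\psi(p)=-s_up$ for $p\le p_*$. So $P_u>p_*$. For $q\le P_u$,
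\[
\h([\x_u]_q|[\x_u]_{P_u})\ge\psi(P_u)-\psi(q)+s_u(P_u-q)\ge s_u(P_u-q).
\]
This is the hypothesis of Lemma \ref{lem:key}(c).

Number and reveal these users so that $P_1\le P_2\le\cdots$. Put $P_0=p_*$ and
\[
\xi_u=\sum_kc_k(P_u|\x^{(k)},\x_1,\dots,\x_u)-(a'+b+M).
\]
Then $\xi_0\ge M$, and $\xi_u\le KM$ for all $u$. By monotonicity in the level, (\ref{eq:incr}) and Lemma \ref{lem:key}(c),
\[
\xi_u-\xi_{u-1}\ge\sum_{k\ne i}\iota_k(P_u)\ge\frac{s_u}{M}\,\xi_u .
\]
Thus $\xi_u\ge e^{s_u/M}\xi_{u-1}$, and hence $\exp(\sum_us_u/M)\le K$.

\subsection{Proof of (\ref{eq:logsq})}

Put $\lambda=M+2L$ and $T=1+\lfloor\log_2K\rfloor$. Let $p_*$ be the lowest level with $C(p_*)\ge a'+L+2M$; as before, we may assume that it exists. By (\ref{eq:basic}), it suffices to show that $m=\sum_u\h([\x_u]_{p_*})$ is less than $(\lambda+L)T^2$. Suppose it is not.

Put $p_0=p_*+1/J$. For $1\le t\le T$, let $p_t$ be the lowest level with $\sum_u\h([\x_u]_{p_*}|[\x_u]_{p_t})\ge tm/T$. The numbers
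\[
\mu_{u,t}=\h([\x_u]_{p_{t-1}^-}|[\x_u]_{p_t})\in[0,L]
\]
satisfy $\sum_u\mu_{u,t}\ge m/T$ for each $t$.

Let stages $1,\dots,T$ take turns claiming users, with stage $t$ always taking the unclaimed user of largest $\mu_{u,t}$. Each pick of stage $t$ is worth at least as much to it as each of the next $T-1$ picks, and fewer than $T$ users are taken before its first pick. Hence the values $\mu_{u,t}$ of its users sum to at least $m/T^2-L\ge\lambda$.

Reveal the users stage by stage, and put
\[
\xi_t=\sum_kc_k(p_t|\x^{(k)},\text{ inputs of stages }1,\dots,t)-(a'+L+M).
\]
Then $\xi_0\ge M$.

Consider a user of stage $t$ with $\mu=\mu_{u,t}>0$, and write $\iota_k=\iota_k(p_t)$. Set aside the BSs with $\iota_k\ge\mu$. Each of them has $c_k(p_{t-1})\le M\iota_k/\mu$. Partition the remaining BSs $k\ne i$ into as few groups as possible, each with total $\iota_k$ less than $\mu$. Any two groups together have total at least $\mu$, so there are at most $1+2\sum_{k\ne i}\iota_k/\mu$ groups. Lemma \ref{lem:key}(b) now gives
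\[
\xi_{t-1}+a'+L\le\sum_{k\ne i}c_k(p_{t-1})\le a'+L+\frac{\lambda}{\mu}\sum_{k\ne i}\iota_k .
\]
So $\sum_{k\ne i}\iota_k\ge\mu\,\xi_{t-1}/\lambda$. Summing over the users of stage $t$ and using (\ref{eq:incr}), we obtain $\xi_t\ge2\xi_{t-1}$. Then $\xi_T\ge2^TM>KM$, which is impossible.

\end{document}
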